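\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An exit time approach to synchronization in the finite Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ Kuramoto oscillators with random frequencies, Kopell asked whether the coherence reaches the value predicted by Kuramoto and then stays within $O(N^{-1/2})$ of it most of the time. For Lorentzian frequencies, uniformly random phases and every supercritical coupling, we prove this on time intervals of polynomial length. A local limit theorem for the exit from the unstable incoherent state gives the precise law of the synchronization time, including its tail. For subcritical coupling we answer the question in full: for every bounded unimodal frequency density, all initial phases and unbounded time.
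\end{abstract}

\section{Introduction}

The Kuramoto model
\begin{equation}\label{eq:model}
\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N,
\end{equation}
has served for fifty years as the basic example of spontaneous synchronization. The frequencies $\omega_j$ are independent samples from an even unimodal density $g$. The coherence of the population is the modulus of
\[
r(t)=\frac1N\sum_{j=1}^Ne^{i\theta_j(t)}.
\]
Arguing with $N=\infty$, Kuramoto \cite{Kur75,Kur84} predicted that $|r|$ settles at a value $r_\infty$, which is zero for $K<K_c=2/(\pi g(0))$ and positive for $K>K_c$.

In a finite population the coherence keeps fluctuating, so it is not obvious in what sense the prediction holds. In 1986 Kopell proposed to prove that for large $N$, most frequencies and most initial phases, $|r(t)|$ approaches $r_\infty$ and stays within $O(N^{-1/2})$ of it for a large fraction of the time. This is the first of the two unsolved problems singled out in Strogatz's survey \cite[Section 5]{Str00}.

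Much has since been learned about $N=\infty$. For Lorentzian $g$, Ott and Antonsen \cite{OA08} reduced the dynamics to an ordinary differential equation. Stability of incoherence, the bifurcation at $K_c$ and stability of partially locked states were established in \cite{Chi15,FGG16,Die16,DFG18}. In particular, \cite{Die16} proves global stability of incoherence for $K<2/\int_0^\infty|\hat g|$, a threshold that equals $K_c$ when $\hat g\ge0$.

These results pass to finite $N$ through the mean-field estimate \cite{Lan05}, whose error $e^{Ct}N^{-1/2}$ is small only for $t\le c\log N$; see also \cite{DF18}. Uniformly random phases place the system within $O(N^{-1/2})$ of the incoherent state, so this estimate expires before synchronization occurs. The finite-$N$ synchronization theorems known to us that hold for all times, such as \cite{HKR16,BW21,MP23}, require a coupling strong enough to lock all or most of the oscillators. The size of the fluctuations has been computed by formal expansions \cite{Dai90,HBC07}. For other mean-field systems, polynomial time scales near stable states were reached in \cite{CR07}, instability at logarithmic times was shown in \cite{HN16}, and rotators with Brownian noise were treated in \cite{BGP14}.

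Here we follow the finite system through the instability and far beyond it. For Lorentzian $g$ and every $K>K_c$, we prove Kopell's statement on intervals of length up to $N^{1/15}$, and convergence to $r_\infty$ up to times almost $N^{1/2}$. We also show that the synchronization time $\tau$ has Gumbel fluctuations and satisfies
\begin{equation}\label{eq:tail}
\P\Big(\tau>\frac{\alpha}{2\lambda}\log N\Big)=\Lambda N^{1-\alpha}(1+o(1)),\qquad \alpha>1,
\end{equation}
with explicit $\lambda$ and $\Lambda$. For $K<K_c$ we prove Kopell's statement with no upper limit on time and for all initial phases.

The treatment of the instability rests on an idea of Bakhtin and Pajor-Gyulai \cite{BPG19}, extended to higher dimensions in \cite{BC21}. The time a weakly perturbed system needs to leave an unstable equilibrium is a function of the random factor in Duhamel's formula, as in \cite{Day95}. They observed that long exits are small-ball events for this factor, and obtained its density by differentiating it with respect to the noise. The system \eqref{eq:model} has no noise, and we differentiate with respect to the initial phases instead.

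\medskip

We turn to the precise statements. For the supercritical result, assume that
\begin{equation}\label{eq:lor}
g(\omega)=\frac1{\pi(1+\omega^2)},\qquad K>K_c=2,
\end{equation}
and that the initial phases $\vartheta_j=\theta_j(0)$ are uniform on the circle, independent of each other and of the frequencies. Put
\[
\lambda=\frac K2-1,\qquad r_\infty=\sqrt{1-2/K}.
\]
Fix $\rho\in(0,r_\infty)$ and define
\[
\tau=\inf\{t\ge0:|r(t)|\ge\rho\},\qquad
\zeta(t)=\frac{r_\infty}{\sqrt{1+(r_\infty^2\rho^{-2}-1)e^{-2\lambda t}}},\qquad
\Lambda=\frac{r_\infty^4\rho^2}{r_\infty^2-\rho^2}.
\]
Thus $\dot\zeta=\lambda\zeta-\frac K2\zeta^3$ and $\zeta(0)=\rho$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\begin{theorem}\label{thm:main}
Under these assumptions the following hold as $N\to\infty$.
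\begin{enumerate}
\item[(a)] For every $A>0$, uniformly in $0\le t\le A\log N$,
\[
\P(\tau>t)=(1+o(1))\Big(1-\exp\big(-\Lambda Ne^{-2\lambda t}\big)\Big).
\]
\item[(b)] There is $C$ such that, for $\log^2N\le T\le N^{1/2}$, w.o.p.
\[
\sup_{0\le t\le T}\big||r(t)|-\zeta(t-\tau)\big|\le C\,T N^{-1/2}\log^4N.
\]
\item[(c)] For every $\delta>0$ there is $C_\delta$ such that, for large $N$ and $\log^2N\le T\le N^{1/15}$,
\[
\P\Big(\mathrm{Leb}\big\{t\in[0,T]:\ \big||r(t)|-r_\infty\big|>C_\delta N^{-1/2}\big\}\le\delta T\Big)\ge1-\delta.
\]
\end{enumerate}
\end{theorem}

Part (a) contains \eqref{eq:tail} and shows that $2\lambda\tau-\log(\Lambda N)$ converges to the standard Gumbel law. In the next theorem, the condition on $K$ reads $K<K_c$ when $g$ is even and unimodal.

\begin{theorem}\label{thm:sub}
Let $g$ be any bounded probability density and let $0<K<2/(\pi\|g\|_\infty)$. There are a constant $C$ and random variables $D_N=D_N(\omega_1,\dots,\omega_N)\ge0$ with $\E D_N\le C$ such that, for all $N$, all initial phases and all $T>0$,
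\[
\frac1T\int_0^T|r(t)|^2\,dt\le\frac CT+\frac{D_N}N.
\]
\end{theorem}

\begin{remark}
The order $1/N$ is optimal. The Jacobian of the time-$T$ map of \eqref{eq:model} is $\exp(-K\int_0^T(N|r|^2-1)dt)$, and it has mean one over uniform initial phases. By Jensen's inequality, the mean of $T^{-1}\int_0^T|r|^2dt$ is at least $1/N$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:sub} settles Kopell's problem for $K<K_c$. For $K>K_c$ our answer is restricted to the Lorentzian density and to polynomial times. On unbounded time intervals we obtain only an upper bound, in Remark~\ref{rem:upper}. We do not treat $K=K_c$.
\end{remark}

To prove Theorem~\ref{thm:main}, we avoid comparing $r$ with one solution of the limiting equation. We show instead that $r$ solves that equation with a small forcing term. Some oscillators depend exponentially strongly on $r$, namely those that linger near their own unstable position. However, a change in $r$ is dominated by a shift of the frequency, and after averaging over frequencies the sensitivity grows only linearly in time. This controls everything except the departure from incoherence, which the local limit theorem describes. Theorem~\ref{thm:sub} needs a different argument, given in Section~\ref{sec:sub}.

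\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In Sections~\ref{sec:main}--\ref{sec:sens} we work under the assumptions of Theorem~\ref{thm:main}, with $N$ large. We write $L=\log^2N$. The positive constants $c,C$ do not depend on $N$ or $T$, and all $o(1)$ terms have deterministic bounds.

We first let each oscillator be driven by a prescribed function. A \emph{field} is a measurable complex function $h$ of time with $|h|\le1$. Let $\theta[h](t)=\theta[h](t;\omega,\vartheta)\in\R$ solve
\[
\dot\theta=\omega+K\Im(he^{-i\theta}),\qquad\theta(0)=\vartheta .
\]
Then $w=w[h]=e^{i\theta[h]}$ solves
\begin{equation}\label{eq:ric}
\dot w=i\omega w+\tfrac K2(h-\bar hw^2).
\end{equation}
This equation also makes sense for $\Im\omega\ge0$ and $|w(0)|\le1$. The identity
\begin{equation}\label{eq:disc}
\frac d{dt}(1-|w|^2)=2\Im\omega\,|w|^2-K\Re(\bar hw)(1-|w|^2)
\end{equation}
keeps the solution in the closed unit disc. Hence $w(t)$ is bounded, holomorphic in $w(0)$ and in $\omega$, and continuous up to the boundary. The uniform and Lorentzian laws are the harmonic measures of $0$ in the disc and of $i$ in the half-plane. Therefore $\E w[h](t)=z[h](t)$, where $z[h]$ solves \eqref{eq:ric} with $\omega=i$ and $z[h](0)=0$. This is the reduction of \cite{OA08}. Set
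\[
\eta[h](t)=\frac1N\sum_jw[h](t;\omega_j,\vartheta_j)-z[h](t).
\]
The solution of \eqref{eq:model} corresponds to $h=r$. Writing $z=z[r]$ and $\eta=\eta[r]$, we obtain the exact relations
\begin{equation}\label{eq:forced}
r=z+\eta,\qquad \dot z=\lambda z-\tfrac K2|z|^2z+\tfrac K2(\eta-\bar\eta z^2).
\end{equation}

We need some regularity in time. Let $W_u(\omega)=\min\{1,(1+|\omega|)u\}$. Since $N\,\E W_{1/N}\le C\log N$, we have $\E\exp\sum_jW_{1/N}(\omega_j)\le N^C$. So $\sum_jW_{1/N}(\omega_j)\le L$ w.o.p. For $u\ge1/N$ we have $W_u\le uNW_{1/N}$, which gives
\begin{equation}\label{eq:W}
\E W_u\le CuL,\qquad\text{and w.o.p.}\quad\frac1N\sum_jW_u(\omega_j)\le uL\quad\text{for all }u\ge1/N.
\end{equation}
Also $|w[h](t+u)-w[h](t)|\le CW_u(\omega)$. Hence, w.o.p., the function $f=r$ and all the functions $f=\eta[h]$ satisfy
\begin{equation}\label{eq:reg}
|f(t)-f(t')|\le CL\max\{|t-t'|,1/N\}.
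\end{equation}

The proof combines two results. The first, proved in Section~\ref{sec:linear}, concerns the exit from a small neighborhood of incoherence.

\begin{theorem}\label{thm:linear}
Let $\beta=N^{-1/4}$ and $\sigma=\inf\{t\ge0:|r(t)|\ge\beta\}$. For all $A,Y>0$,
\[
\P(\sigma>t)=(1+o(1))\big(1-e^{-r_\infty^2y^2}\big),\qquad y=\beta\sqrt Ne^{-\lambda t},
\]
uniformly over $t$ such that $N^{-A}\le y\le Y$.
\end{theorem}

The second, proved in Section~\ref{sec:chain}, bounds the forcing in \eqref{eq:forced}. Let $\cB(\delta)$ be the set of measurable functions on $[0,T]$ with
\[
|f|\le\delta,\qquad |f(t)-f(t')|\le\delta\max\{|t-t'|,1/N\}^{1/2}\quad\text{for }|t-t'|\le1 .
\]
Let $h_{s,\phi}(t)=e^{i\phi}\zeta(t-s)$. These fields solve the differential equation in \eqref{eq:forced} with $\eta=0$.

\begin{proposition}\label{prop:eta}
Let $L\le T\le N^{1/2}$ and $\eps=L^2TN^{-1/2}$.
\begin{enumerate}
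\item[(i)] W.o.p., $\eta[r]\in\cB(\eps)$.
\item[(ii)] Let $T\le N^{1/15}$ and fix $C_0\ge1$. W.o.p., for all $s\in[0,L]$, all $\phi$ and all fields $h\in h_{s,\phi}+\cB(C_0\eps T)$, we have $|\eta[h]-\eta[h_{s,\phi}]|\le N^{-1/2}$ on $[0,T]$.
\item[(iii)] For every interval $J\subset[0,\infty)$ of length one and every $t\ge0$,
\[
\E\sup_{s\in J,\ \phi}|\eta[h_{s,\phi}](s+t)|^2\le C/N.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $A$ is arbitrary in Theorem~\ref{thm:linear}, $\sigma\le L/2$ w.o.p. By (i) with $T=L$, w.o.p.\ $|\eta|\le L^3N^{-1/2}=o(\beta)$ on $[0,L]$. In particular $0<\sigma<\tau$. Because $\rho<r_\infty$, equation \eqref{eq:forced} gives $|z|\ge\beta/2$ and $\frac d{dt}|z|\ge c|z|$ on $[\sigma,\tau\wedge L]$. Thus $\tau\le\sigma+C\log N\le L$ w.o.p.

Now take $T$ as in (b). We may assume that $\eps$ is smaller than a suitable constant, since otherwise (b) is trivial. We work on the event that $0<\tau\le L$ and $\eta\in\cB(\eps)$, and put $\phi=\arg r(\tau)$.

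On $[0,\tau]$, the difference $\Delta=z-h_{\tau,\phi}$ satisfies $|\Delta(\tau)|\le\eps$ and
\[
|\dot\Delta-\lambda\Delta|\le C\big(\zeta(t-\tau)^2+|\Delta|^2\big)|\Delta|+K\eps .
\]
We apply Gronwall's inequality backward from $\tau$ and use $\int_{-\infty}^0\zeta^2<\infty$. It gives $|\Delta|\le C\eps$ as long as $|\Delta|$ stays below a small constant. By continuity the bound holds on all of $[0,\tau]$.

On $[\tau,T]$, consider $\Delta=|z|-\zeta(t-\tau)$. As long as $|\Delta|$ is small, $|z|\ge\rho/2$ and
\[
\dot\Delta=\big(\lambda-\tfrac{3K}2\zeta(t-\tau)^2+O(|\Delta|)\big)\Delta+O(|\eta|).
\]
Since $\frac{3K}2\zeta^2\to3\lambda$ at $+\infty$, variation of constants and the same continuity argument yield
\begin{equation}\label{eq:radial}
\big||z(t)|-\zeta(t-\tau)\big|\le Ce^{-\lambda(t-\tau)}|\eta(\tau)|+C\int_\tau^te^{-\lambda(t-s)}|\eta(s)|\,ds\le C\eps .
\end{equation}
Together with $|r-z|\le\eps$, these two bounds prove (b).

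For (a), apply (b) with $T=L$ at time $\sigma$. This gives $\zeta(\sigma-\tau)=\beta(1+o(1))$. As $t\to-\infty$ we have $\zeta(t)\sim r_\infty^{-1}\sqrt\Lambda\,e^{\lambda t}$. So w.o.p.
\[
\tau=\sigma+\frac1\lambda\log\frac{\sqrt\Lambda}{r_\infty\beta}+o(1).
\]
Theorem~\ref{thm:linear} now gives (a) in the range $Ne^{-2\lambda t}\le Y$, for any fixed $Y$. Negligible errors are absorbed because the main term is at least a power of $N$. For smaller $t$, both sides of (a) are close to $1$ when $Y$ is large, by monotonicity. This proves (a).

For (c), note that \eqref{eq:forced} gives $|\frac d{dt}\arg z|\le C\eps$ on $[\tau,T]$. Hence $|z-h_{\tau,\phi}|\le C\eps T$ on $[0,T]$. By \eqref{eq:forced} again, the derivative of $z-h_{\tau,\phi}$ obeys the same bound. Therefore $r\in h_{\tau,\phi}+\cB(C_0\eps T)$ for a constant $C_0$.

By (a), there is a deterministic interval $J$ centered at $(2\lambda)^{-1}\log N$, of length depending only on $\delta$, with $\P(\tau\notin J)\le\delta/3$. Put $\Gamma(t)=\sup_{s\in J,\phi}|\eta[h_{s,\phi}](s+t)|$. By (ii), outside a negligible event, $\tau\in J$ implies
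\[
|\eta(\tau+t)|\le\Gamma(t)+N^{-1/2},\qquad0\le t\le T-\tau .
\]
Then \eqref{eq:radial} and Young's convolution inequality give
\[
\int_\tau^T\big(|r(t)|-\zeta(t-\tau)\big)^2dt\le C\Big(\Gamma(0)^2+\int_0^T\Gamma(t)^2dt+\frac TN\Big).
\]
By (iii), the right-hand side has expectation at most $C(\delta)T/N$. Moreover, on $\{\tau\in J\}$ we have $t\ge\tau$ and $r_\infty-\zeta(t-\tau)\le N^{-1/2}$ for all $t\ge C\log N$, and $\log N=o(T)$. Markov's inequality, applied first in probability and then in time, proves (c).
\end{proof}

\section{The linear stage}\label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}. We write $r(t)$ as $N^{-1/2}e^{\lambda t}$ times a random factor. We then vary the initial phases in a two-dimensional family that barely changes their law, and show that the factor responds almost by a translation. This replaces the nondegeneracy of the Malliavin derivative used in \cite{BPG19}. Obtaining densities from such variations goes back to Bismut \cite{Bis81}.

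Define
\[
S_k(t)=\frac1N\sum_je^{ik\vartheta_j+i\omega_jt},\qquad k=0,1,2 .
\]
For $t\ge0$ we have $\E S_0(t)=e^{-t}$ and $\E S_1(t)=\E S_2(t)=0$. Let $\cG$ be the event that $|S_k-\E S_k|\le LN^{-1/2}$ on $[0,2L]$ for $k=0,1,2$. It holds w.o.p., by Hoeffding's inequality at multiples of $1/N$ and by \eqref{eq:W} in between.

For complex $a$ with $|a|\le1$, put
\[
\vartheta_j^a=\vartheta_j+2N^{-1/2}\Im(ae^{-i\vartheta_j}).
\]
Let $r^a$ and $\sigma^a$ be the order parameter and the exit time for these initial phases. For continuous $h$ with $|h|\le\beta$, define the remainder $\cR$ by
\begin{equation}\label{eq:R}
\frac1N\sum_jw[h](t;\omega_j,\vartheta^a_j)=S_1(t)+\frac{ae^{-t}}{\sqrt N}+\frac K2\int_0^te^{-(t-s)}h(s)\,ds+\cR(a,h)(t).
\end{equation}
Note that $\cR(0,0)=0$.

\begin{lemma}\label{lem:R}
On $\cG$, for $t\le L$ and with $\kappa=C\beta L^2$,
\[
|\cR(a_1,h_1)(t)-\cR(a_2,h_2)(t)|\le\kappa\Big(N^{-1/2}|a_1-a_2|+\sup_{s\le t}|h_1(s)-h_2(s)|\Big).
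\]
\end{lemma}

\begin{proof}
The domain is convex, so it suffices to bound the derivative in a direction $(a',h')$. Let $\nu=N^{-1/2}|a'|+\sup_{s\le t}|h'(s)|$. The derivative $\theta'$ of a single phase solves
\[
\dot\theta'=K\Im(h'e^{-i\theta})-K\Re(he^{-i\theta})\theta',\qquad\theta'(0)=2N^{-1/2}\Im(a'e^{-i\vartheta}).
\]
On $[0,L]$ we have $\theta(s)=\vartheta+\omega s+O(\beta L)$, and the propagator of this linear equation is $1+O(\beta L)$. Hence
\[
ie^{i\theta(t)}\theta'(t)=ie^{i(\vartheta+\omega t)}\Big(\frac{2\Im(a'e^{-i\vartheta})}{\sqrt N}+K\int_0^t\Im\big(h'(s)e^{-i(\vartheta+\omega s)}\big)ds\Big)+O(\beta L^2\nu).
\]
Averaged over the oscillators, the main term equals
\[
\frac{a'S_0(t)-\overline{a'}S_2(t)}{\sqrt N}+\frac K2\int_0^t\Big(h'(s)S_0(t-s)-\overline{h'(s)}S_2(t+s)\Big)ds .
\]
On $\cG$, replacing $S_0$ and $S_2$ by their means costs $O(L^2N^{-1/2}\nu)$. What remains is the derivative of the linear terms in \eqref{eq:R}.
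\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We begin with a deterministic analysis on $\cG$. Extend $\cR$ to all $a\in\mathbb C$ and $h\in C[0,L]$ by projecting $a$ and the values of $h$ radially onto the discs of radii $1$ and $\beta$. Lemma~\ref{lem:R} remains valid, and $|\cR|\le2\kappa\beta$. Put
\[
\cD f(t)=f(t)+\frac K2\int_0^te^{\lambda(t-s)}f(s)\,ds .
\]
If $h$ equals the right-hand side of \eqref{eq:R} and $f=S_1+\cR(a,h)$, then
\begin{equation}\label{eq:lin}
\frac d{dt}(h-f)=\lambda(h-f)+\frac K2f,\qquad (h-f)(0)=N^{-1/2}a.
\end{equation}
By Duhamel's formula, $r^a$ therefore solves
\begin{equation}\label{eq:duh}
h(t)=N^{-1/2}ae^{\lambda t}+\cD\big(S_1+\cR(a,h)\big)(t)
\end{equation}
up to time $\sigma^a\wedge L$, for $|a|\le1$. Here $\sigma^a>0$ because $|r^a(0)|=o(\beta)$.

In the norm $\|h\|_*=\sqrt N\sup_{t\le L}e^{-\lambda t}|h(t)|$ we have $\|\cD f\|_*\le CL\|f\|_*$. By Lemma~\ref{lem:R}, the right-hand side of \eqref{eq:duh} is a contraction with constant $C\kappa L=o(1)$, on $[0,L]$ and on every initial subinterval. Let $h^a$ be its fixed point. By uniqueness, $h^a=r^a$ up to time $\sigma^a\wedge L$.

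Fix $t$ as in the theorem, so that $0\le t\le L$. The random factor is
\[
m(a)=\sqrt Ne^{-\lambda t}h^a(t)=y\,h^a(t)/\beta .
\]
We record three of its properties.

First, $f=S_1+\cR(a,h^a)$ is $o(\beta)$ uniformly on $[0,L]$. Solving \eqref{eq:lin} backward from $t$ gives $|h^a(s)|\le|h^a(t)|+o(\beta)$ for $s\le t$. So for $|a|\le1$,
\begin{equation}\label{eq:sand}
|m(a)|<(1-o(1))y\quad\Longrightarrow\quad\sigma^a>t\quad\Longrightarrow\quad|m(a)|<y .
\end{equation}

Second, subtracting two copies of \eqref{eq:duh} gives $\|h^{a_1}-h^{a_2}\|_*\le2|a_1-a_2|$, and then
\begin{equation}\label{eq:bilip}
|m(a_1)-m(a_2)-(a_1-a_2)|\le C\kappa L|a_1-a_2|.
\end{equation}
Thus $m$ is a homeomorphism of the plane that changes areas by a factor $1+o(1)$.

Third, $\|\cD S_1\|_*\le CL$ on $\cG$, so $\|h^0-\cD S_1\|_*\le C\kappa L^2$. Since $e^{-\lambda t}=y\beta\le Y\beta$, it follows that
\begin{equation}\label{eq:M}
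|m(0)-M|\le C\beta L^4,\qquad M=\frac K2\sqrt N\int_0^\infty e^{-\lambda s}S_1(s)\,ds=\frac K{2\sqrt N}\sum_j\frac{e^{i\vartheta_j}}{\lambda-i\omega_j}.
\end{equation}

We now average over $|a|\le\delta$, where $\delta=N^{-1/8}$. The map $(\vartheta_j)\mapsto(\vartheta_j^a)$ is a diffeomorphism of the torus with Jacobian
\[
J_a=\prod_j\big(1-2N^{-1/2}\Re(ae^{-i\vartheta_j})\big).
\]
Hence $\P(\sigma>t)=\E[J_a;\ \sigma^a>t]$. On $\cG$ we have $|\log J_a|\le2\delta L+C\delta^2=o(1)$. Also $\E J_a^2=(1+2|a|^2/N)^N\le e^2$, so the complement of $\cG$ contributes negligibly. Up to a negligible error,
\[
\P(\sigma>t)=\frac{1+o(1)}{\pi\delta^2}\,\E\big[\mathrm{Leb}\{|a|\le\delta:\sigma^a>t\};\ \cG\big].
\]
By \eqref{eq:bilip} and \eqref{eq:M}, the image of $\{|a|\le\delta\}$ under $m$ lies between two discs centered at $M$ with radii $\delta(1\pm o(1))$. We change variables to $v=m(a)$ and use \eqref{eq:sand} and Fubini's theorem. Up to negligible errors, $\P(\sigma>t)$ is then bounded above and below by expressions
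\begin{equation}\label{eq:final}
(1+o(1))\int_{|v|<y'}\frac{\P(|M-v|\le\delta')}{\pi\delta^2}\,dv,\qquad y'\sim y,\quad\delta'\sim\delta .
\end{equation}

The summands of $M$ are independent, bounded and rotationally symmetric, and
\[
\E|M|^2=\frac{K^2}4\,\E\frac1{\lambda^2+\omega^2}=\frac{K^2}{4\lambda(\lambda+1)}=r_\infty^{-2}.
\]
We use the Berry--Esseen theorem for convex sets \cite{Ben03}: for normalized sums of $N$ i.i.d.\ centered vectors with finite third moment and nondegenerate covariance, the Gaussian approximation has error $O(N^{-1/2})$ uniformly over convex sets. Since $N^{-1/2}=o(\delta^2)$, the integrand in \eqref{eq:final} equals $(1+o(1))\pi^{-1}r_\infty^2e^{-r_\infty^2|v|^2}$ uniformly on bounded sets. Integration gives $(1+o(1))(1-e^{-r_\infty^2y^2})$. This absorbs the negligible errors because $y\ge N^{-A}$.
\end{proof}

\section{Chaining tools and the proof of Proposition \ref{prop:eta}}\label{sec:chain}

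The field $r$ depends on all the oscillators, so we bound $\eta[h]$ uniformly over deterministic classes of fields. For a function $F$ of $(\omega,\vartheta)$, write
\[
\G F=\frac1N\sum_jF(\omega_j,\vartheta_j)-\E F,
\]
so that $\eta[h](t)=\G\,w[h](t)$. Consider a family $(F_h)$ of functions bounded by $2$ and indexed by a metric space. We say that it has \emph{sensitivity} $b$ if, for every $h$ and $\delta>0$, there is a function $V$ with $\E V\le b\delta$ such that $|F_{h'}-F_h|\le V$ whenever $d(h,h')\le\delta$.

The next lemma is a simple case of chaining with brackets; see \cite{VW96}.

\begin{lemma}\label{lem:chain}
Let $(F_h)$ have sensitivity $b$, and let $\cH$ be a subset of the ball of radius $\delta_0$ around $h_0$. Suppose that for $0\le k\le n$, the set $\cH$ is covered by at most $e^{H_k}$ balls of radius $\delta_k=2^{-k}\delta_0$, with $H_k$ nondecreasing. Let $x\ge1$ and $x_k=H_k+k+x$. Then with probability at least $1-Ce^{-x}$,
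\[
\sup_{h\in\cH}|\G(F_h-F_{h_0})|\le Cb\delta_n+C\sum_{k=0}^n\Big(\sqrt{\frac{b\delta_kx_k}N}+\frac{x_k}N\Big).
\]
\end{lemma}

\begin{proof}
For $k\ge1$, let $h_k$ be the center of a ball of the $k$-th cover that contains $h$. There are at most $e^{2H_k}$ possible differences $F_{h_k}-F_{h_{k-1}}$. Each is bounded by $4$ and has second moment at most $12b\delta_k$. By Bernstein's inequality, $|\G(F_{h_k}-F_{h_{k-1}})|$ is at most $C$ times the $k$-th summand, except with probability $4e^{-2x_k}$.

Let $V\le4$ be the function associated with $h_n$ and $\delta_n$. Then $|\G(F_h-F_{h_n})|\le2b\delta_n+|\G V|$, and $|\G V|$ is bounded in the same way. A union bound finishes the proof.
\end{proof}

The essential input is that the sensitivities grow only linearly with $T$. In the first two claims below, fields carry the uniform metric on $[0,T]$.

\begin{lemma}\label{lem:sens}
Let $T\ge1$.
\begin{enumerate}
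\item[(1)] For $0\le t\le T$, the family $w[h](t)$ has sensitivity $CT$.
\item[(2)] For $1/N\le u\le1$ and $0\le t\le T-u$, the family $w[h](t+u)-w[h](t)$ has sensitivity $CuLT$.
\item[(3)] Let $t\ge0$ and let $J\subset[0,\infty)$ be a unit interval. Give $J\times[0,2\pi]$ the metric $(|s-s'|+|\phi-\phi'|)^{1/2}$. Then the family $w[h_{s,\phi}](s+t)$ has sensitivity $C$, independent of $t$ and $J$.
\end{enumerate}
\end{lemma}

We postpone its proof to Section~\ref{sec:sens}.

\begin{proof}[Proof of Proposition \ref{prop:eta}]
We use the usual covering bound. Suppose that the functions in a class are bounded by $\delta_0$ and oscillate by at most $\delta/2$ on intervals of length $v\le1$. Round their values at multiples of $v$ to a lattice of mesh $\delta/2$. After the first value there are boundedly many choices at each step. So the class is covered by $C(\delta_0/\delta)^2e^{CT/v}$ balls of radius $\delta$. When covering a set of fields, we project the centers onto the unit disc, so that they are fields too.

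(i) Let $\cH$ be the set of fields satisfying \eqref{eq:reg}. It contains $r$ w.o.p. Take $h_0=0$ and $\delta_0=1$. For $2^k\le2\sqrt N$, we may take $H_k=CLT2^k$. Apply Lemma~\ref{lem:chain} to the family $(F_h)$ of Lemma~\ref{lem:sens}(2), with $x=L$ and $2^n\asymp\sqrt{uN}$. There are $O(\log N)$ terms, and each is at most $CLT\sqrt{u/N}$.

Since $\E|F_0|\le CuL$ by \eqref{eq:W}, Bernstein's inequality gives $|\G F_0|\le CL\sqrt{u/N}$ w.o.p. Consequently, w.o.p.
\[
\sup_{h\in\cH}|\eta[h](t+u)-\eta[h](t)|\le CL^{3/2}T\sqrt{u/N}=o(\eps\sqrt u).
\]
The same computation with Lemma~\ref{lem:sens}(1) and $u=1$ gives $\sup_{h\in\cH}|\eta[h](t)|=o(\eps)$. We take a union bound over the polynomially many $t,u\in N^{-1}\mathbb Z$. By \eqref{eq:reg}, passing to other times costs $CL/N=o(\eps N^{-1/2})$.

(ii) Round $(s,\phi)\in[0,L]\times[0,2\pi]$ to a point $(s',\phi')$ of $N^{-1}\mathbb Z^2$. Put $h_0=h_{s',\phi'}$ and $\delta_0=2C_0\eps T$. Let $\cH$ be the set of fields in $h_0+\cB(\delta_0)$. It contains both $h$ and $h_{s,\phi}$.

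Choose $2^n\asymp L^3T^3$. Since $4^n=o(N)$, we may take $H_k=CT4^k$ for $k\le n$. Lemmas~\ref{lem:chain} and~\ref{lem:sens}(1), with $x=L$, give w.o.p.
\[
\sqrt N\sup_{h\in\cH}|\eta[h](t)-\eta[h_0](t)|\le\frac CL+C\Big(\frac{L^5T^7}{\sqrt N}\Big)^{1/2}+C\,\frac{L^6T^7}{\sqrt N}.
\]
This is $o(1)$ because $T^7\le N^{7/15}$. A union bound over the grid values of $s',\phi',t$, together with \eqref{eq:reg}, proves (ii).

(iii) Use Lemma~\ref{lem:sens}(3), with any center $h_0$, $\delta_0=3$, $H_k=C(k+1)$ and $2^n\asymp N$. For every $x\ge1$, the supremum in Lemma~\ref{lem:chain} is at most $CxN^{-1/2}$ with probability at least $1-Ce^{-x}$. So its second moment is at most $C/N$. Finally, $\E|\G F_{h_0}|^2\le1/N$.
\end{proof}

\section{Proof of Lemma \ref{lem:sens}}\label{sec:sens}

\begin{proof}[Proof of (1)]
Let $|h'-h|\le\delta$. The right-hand sides of the two phase equations differ by at most $K\delta$. By the comparison principle for scalar equations, both $\theta[h'](t;\omega,\vartheta)$ and $\theta[h](t;\omega,\vartheta)$ lie between $\theta[h](t;\omega-K\delta,\vartheta)$ and $\theta[h](t;\omega+K\delta,\vartheta)$. Therefore
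\[
|\theta[h'](t)-\theta[h](t)|\le V:=\theta[h](t;\omega+K\delta,\vartheta)-\theta[h](t;\omega-K\delta,\vartheta).
\]
Since $|\theta[h](t)-\vartheta-\omega t|\le Kt$, for every integer $k$ we have
\[
\int_k^{k+1}V\,d\omega=\int_{k-K\delta}^{k+K\delta}\big(\theta[h](t;\omega+1,\vartheta)-\theta[h](t;\omega,\vartheta)\big)d\omega\le2K\delta(1+2K)t .
\]
On a unit interval, $g$ and $W_u$ vary by at most a factor $3$. Summing over $k$, we obtain
\begin{equation}\label{eq:weighted}
\E[W_uV]\le C\delta T\,\E W_u,\qquad0<u\le1 .
\end{equation}
As $W_1=1$, the case $u=1$ proves (1).
\end{proof}

\begin{proof}[Proof of (2)]
By Gronwall's inequality, $|\theta[h']-\theta[h]|\le C(V+\delta)$ on $[t,t+u]$. So the increments $I'$ and $I$ of the two phases over this interval satisfy $|I'-I|\le Cu(V+\delta)$. Also $|e^{iI'}-1|\le CW_u$ and $u\le W_u$. Hence
\[
\big|w[h'](t)(e^{iI'}-1)-w[h](t)(e^{iI}-1)\big|\le CW_u(V+\delta).
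\]
By \eqref{eq:weighted} and \eqref{eq:W}, the right-hand side has mean at most $CuLT\delta$.
\end{proof}

\begin{proof}[Proof of (3)]
We may assume $\delta\le3$. The function $\Theta_{s,\phi}(v)=\theta[h_{s,\phi}](s+v)-\phi$ solves
\[
\dot\Theta=\omega-K\zeta(v)\sin\Theta,\qquad\Theta(-s)=\vartheta-\phi .
\]
This equation does not depend on $(s,\phi)$, and its solutions extend to all $v\in\R$. If $|s-s'|+|\phi-\phi'|\le\delta^2$, then $\Theta_{s',\phi'}(-s)$ is within $\ell=(|\omega|+K+1)\delta^2$ of $\vartheta-\phi$.

The flow map $\Psi$ from time $-s$ to time $t$ is increasing, and $\Psi(x)-x$ is $2\pi$-periodic. So $|\Theta_{s',\phi'}(t)-\Theta_{s,\phi}(t)|$ is at most $\Psi(\vartheta-\phi+\ell)-\Psi(\vartheta-\phi-\ell)$, whose mean over $\vartheta$ is $2\ell$. The change in $e^{i\phi+i\Theta(t)}$ is thus dominated by a function of mean at most $\delta^2+\E\min\{2,2\ell\}\le C\delta$.
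\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

We compare each oscillator with a solution of \eqref{eq:ric} whose frequency has a small positive imaginary part. Moving the spectral parameter off the real axis in this way is familiar from work on Lyapunov exponents \cite{CS83}. We then use the nonlinear Plancherel identity of scattering theory (see \cite{TT12}), and we prove the form of it that we need. Let $P_y(x)=y/(\pi(x^2+y^2))$.

\begin{lemma}\label{lem:width}
For every $b>\|g\|_\infty$ there are positive functions $y_1,\dots,y_N$ of the frequencies such that
\[
q(x):=\frac1N\sum_jP_{y_j}(x-\omega_j)\le b\quad\text{for all }x\in\R,\qquad \E\sum_jy_j\le C,
\]
where $C$ does not depend on $N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Fix a solution of \eqref{eq:model} and $T>0$. For $\Im\omega\ge0$, let $z_\omega$ solve \eqref{eq:ric} with $h=r$ and $z_\omega(0)=0$. By \eqref{eq:disc}, $|z_\omega|<1$ and
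\begin{equation}\label{eq:U}
U(\omega):=K\int_0^T\Re(\bar rz_\omega)\,dt=\log\frac1{1-|z_\omega(T)|^2}+2\Im\omega\int_0^T\frac{|z_\omega|^2}{1-|z_\omega|^2}\,dt\ge0 .
\end{equation}
The function $U$ is bounded, harmonic in the upper half-plane and continuous up to the real axis. So it is the Poisson integral of its boundary values. The formula
\[
z_{iy}(t)=\frac K2\int_0^te^{-y(t-s)}\big(r-\bar rz_{iy}^2\big)(s)\,ds
\]
shows that $|yz_{iy}|\le K$, and that $yz_{iy}(t)\to\frac K2r(t)$ as $y\to\infty$ for $t>0$. Since $\pi yP_y$ increases to $1$,
\begin{equation}\label{eq:planch}
\int_\R U(x)\,dx=\lim_{y\to\infty}\pi yU(iy)=\frac{\pi K^2}2\int_0^T|r|^2dt .
\end{equation}

Now let $w=e^{i\theta_j}$ and $z=z_{\omega_j+iy}$, where $y>0$. By \eqref{eq:ric},
\[
\frac d{dt}\log|w-z|^2=2y\Re\frac z{w-z}-K\Re\big(\bar r(w+z)\big).
\]
Combining this with \eqref{eq:disc} and $|w-z|\ge1-|z|$, we get
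\[
\frac d{dt}\log\frac{(1-|z|^2)^2}{|w-z|^2}\ge K\Re\big(\bar r(w-z)\big)+\frac{4y|z|^2}{1-|z|^2}-\frac{2y|z|}{1-|z|}\ge K\Re\big(\bar r(w-z)\big)-y .
\]
The logarithm vanishes at time $0$ and never exceeds $\log4$. Therefore
\[
K\int_0^T\Re(\bar re^{i\theta_j})\,dt\le U(\omega_j+iy)+yT+\log4 .
\]
Taking $y=y_j$ and averaging over $j$ gives
\begin{equation}\label{eq:master}
K\int_0^T|r|^2dt\le\int_\R Uq\,dx+\frac TN\sum_jy_j+\log4 .
\end{equation}
Choose $b$ with $\|g\|_\infty<b<2/(\pi K)$, and take the $y_j$ from Lemma~\ref{lem:width}. By \eqref{eq:planch} and $U\ge0$,
\[
K\Big(1-\frac{\pi Kb}2\Big)\int_0^T|r|^2dt\le\frac TN\sum_jy_j+\log4 .
\]
The theorem follows, with $D_N$ a constant multiple of $\sum_jy_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:width}]
Fix $b'\in(\|g\|_\infty,b)$ and large integers $B$ and $m_0$. Put
\[
m_{k+1}=m_k^2,\qquad n_0=b'm_0,\qquad n_k=3m_k^{3/4}\quad(k\ge1).
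\]
A \emph{$k$-cell} is an interval $[lm_k/N,(l+1)m_k/N)$ with $l\in\mathbb Z$. We assign the widths $y_j$ in stages $k=0,1,\dots$. Call a $k$-cell \emph{bad} if it contains more than $n_k$ frequencies not assigned at earlier stages. In every other $k$-cell, give the unassigned frequencies the width $Bm_k/N$. The procedure ends once $n_k\ge N$.

An upper Riemann sum exceeds the integral by at most the mesh times the total variation. So stage $k$ contributes at most $(1+1/B)n_k/m_k$ to $q$. Hence
\[
q\le(1+1/B)\Big(b'+3\sum_{k\ge1}m_k^{-1/4}\Big)\le b
\]
if $B$ and $m_0$ are large.

Let $p_k$ be the supremum, over $k$-cells and values of $\omega_1$, of the conditional probability given $\omega_1$ that the cell is bad. Chernoff's bound gives $p_0\le Ce^{-cm_0}\le m_0^{-3}$ for large $m_0$.

A $(k+1)$-cell consists of $m_k$ cells of level $k$. If it is bad, then either four of these are bad, or one of them contains more than $m_k^{3/2}$ frequencies. By induction, the number of unassigned frequencies in a cell is a nondecreasing function of the counts in its $0$-cells, and so is the indicator that the cell is bad. Multinomial counts are negatively associated \cite{JP83}: the probability of an intersection of increasing events that depend on disjoint sets of counts is at most the product of their probabilities. Thus
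\[
p_{k+1}\le(m_kp_k)^4+m_k\exp\big(Cm_k-m_k^{3/2}\big).
\]
For large $m_0$, induction gives $p_k\le m_k^{-3}$ for all $k$. If $\omega_1$ is assigned at stage $k+1$, then its $k$-cell is bad. By symmetry,
\[
\E\sum_jy_j=N\,\E y_1\le B\Big(m_0+\sum_{k\ge0}m_{k+1}p_k\Big)\le C.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:upper}
Under \eqref{eq:lor}, the same inequality shows that Kuramoto's value is asymptotically never exceeded on average. Namely, w.o.p., for all initial phases and all $T>0$,
\[
\frac1T\int_0^T|r|^2dt\le r_\infty^2+C\gamma,\qquad\gamma=T^{-1}+N^{-1/4}\log N .
\]
To see this, take $y_j=N^{-1/4}$ for all $j$ in \eqref{eq:master}. W.o.p., the empirical distribution function of the frequencies is within $N^{-1/2}\log N$ of the true one. Integration by parts then gives $\|q-g\|_\infty\le CN^{-1/4}\log N$.

Let $R$, $Z$ and $Q$ be the averages over $[0,T]$ of $|r|^2$, $|z_i|^2$ and $\Re(\bar rz_i)$. Since $\int Ug=U(i)=KTQ$, \eqref{eq:planch} and \eqref{eq:master} give $R\le Q+C\gamma$. Together with $2Q\le R+Z$, this yields $Q\le Z+C\gamma$. By \eqref{eq:U} and Jensen's inequality, $2Z/(1-Z)\le KQ$. Hence $2Z/(1-Z)-KZ\le C\gamma$. The left-hand side is convex in $Z$ and vanishes at $r_\infty^2$ with positive slope. So $Z\le r_\infty^2+C\gamma$, and the bound on $R$ follows.
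\end{remark}

\end{document}
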